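\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Modulo-Sum Computation over Erasure Multiple-Access Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a receiver that wants the modulo sum of $K$ messages, sent over a finite-field adder channel whose links are independently on with probability $p$. With delayed state feedback, a rate of order $1/\log K$ is known to be achievable. We prove the matching converse. For every fixed field and every $0<p<1$, the computation capacity is $\Theta(1/\log K)$. The converse covers nonlinear codes and output feedback, while the same order is attained when each transmitter learns only the past states of its own link. Over the binary field, the leading constants of the two bounds are within a factor of two for $p\ge 1/2$, and within $0.6$ percent for $p\ge 0.9$.

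We also obtain two exact results. Without feedback, the binary capacity for $p\le 1/2$ is $(1-(1-p)^K)/K$, so feedback multiplies it by $\Theta(K/\log K)$. For two users we find the feedback capacity for every joint distribution of the links. In particular, the capacity of the channel of Khisti, Hern and Narayanan with state feedback is $1/(1+2\varepsilon)$.
\end{abstract}

\section{Introduction}

A multiple-access channel that adds its inputs can deliver the sum of many messages in the time needed to deliver one. This observation of Nazer and Gastpar~\cite{NG07}, which builds on the linear codes of K\"orner and Marton~\cite{KM}, is the basis of compute-and-forward~\cite{NG11}. It relies on a match between the channel and the desired function, and fading destroys that match. The simplest model of this effect is the erasure multiple-access channel
\begin{equation}\label{eq:channel}
Y[t]=\sum_{i=1}^K G_i[t]X_i[t].
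\end{equation}
Here the inputs and the output lie in a finite field $\F_q$. The link states $G_i[t]\in\{0,1\}$ are random, and the transmitters do not know them in advance.

Khisti, Hern and Narayanan~\cite{KHN} introduced the two-user binary version and showed that delayed state feedback can increase the computation capacity. Their bounds with feedback do not meet. Wang, Lin and Huang~\cite{WLH} later found the best rate within a family of linear hybrid-ARQ schemes. For $K$ users, Wang, Huang and Lin~\cite{WHL} gave a scheme of rate $\Theta(1/K)$ without feedback and a hybrid-ARQ scheme of rate $\Omega(1/\log K)$ with delayed state feedback. The cut-set bound does not decrease with $K$, and we know of no earlier upper bound with feedback that tends to zero. Thus it was open whether the logarithmic loss is a defect of ARQ or a property of the channel.

We show that it is a property of the channel. The main step is an inequality that applies to any division of the transmitters into two groups. It says that a receiver which decodes the sum must also learn a comparable amount of information about the messages of one group or the other. Repeating the division about $\log K$ times gives the converse. Over the binary field we draw the division at random, which gives a nearly exact constant when erasures are rare. The same tools determine the binary capacity without feedback for $p\le1/2$, and the two-user capacity with feedback.

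Our arguments have several relatives in the literature. Comparing the true output with a second output that the transmitters cannot anticipate is a standard step in converses with delayed state information; see~\cite{MAT} and the entropy leakage lemma of~\cite{VMA}. The two-group inequality is close in spirit to the rank-ratio inequality that Lashgari, Avestimehr and Suh~\cite{LAS} proved for linear codes with two distributed transmitters. Tracking the dependence that the output creates between messages goes back to the dependence balance bounds of Hekstra and Willems~\cite{HW}. We also use the rectangle property of communication protocols~\cite{KN}. On the achievability side we only use simple variants of the schemes in~\cite{KHN,WHL}; the contribution of this paper is the converses.

Section~\ref{sec:setting} defines the model and Section~\ref{sec:main} states the results. Sections~\ref{sec:binary}--\ref{sec:two} contain the proofs. Section~\ref{sec:disc} discusses the gaps that remain, and Section~\ref{sec:conc} concludes.

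\section{Problem Setting}\label{sec:setting}

There are $K\ge2$ transmitters and one receiver, connected by~\eqref{eq:channel}. The state vectors $G[t]=(G_1[t],\dots,G_K[t])$ are i.i.d.\ over time and independent of the messages. Except in Theorem~\ref{thm:two} and its proof, the entries of $G[t]$ are independent Bernoulli$(p)$ variables with $0<p<1$. We write $\bar p=1-p$, $[K]=\{1,\dots,K\}$ and $Y^t=(Y[1],\dots,Y[t])$.

Transmitter $i$ holds a message $W_i$. The messages are independent and uniform on $\F_q^k$, and $W_J=(W_i)_{i\in J}$. From $(Y^n,G^n)$, the receiver must estimate
\begin{equation}
S=W_1+\dots+W_K .
\end{equation}
We distinguish four feedback models.
\begin{itemize}
\item No feedback: $X_i[t]=f_{i,t}(W_i)$.
\item Local state feedback: $X_i[t]=f_{i,t}(W_i,G_i^{t-1})$.
\item Global state feedback: $X_i[t]=f_{i,t}(W_i,G^{t-1})$.
\item State and output feedback: $X_i[t]=f_{i,t}(W_i,G^{t-1},Y^{t-1})$.
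\end{itemize}
The functions $f_{i,t}$ are arbitrary. A rate $R$ is achievable if there are codes with $k=\lfloor nR\rfloor$ whose average error probability $P_e$ tends to zero as $n\to\infty$. Randomized codes give nothing more, since their seeds can be fixed. The suprema of the achievable rates in the four models satisfy
\begin{equation}
C_K^{\rm no}\le C_K^{\rm loc}\le C_K^{\rm glob}\le C_K^{\rm out}.
\end{equation}

Entropies are in base $q$. In every converse we fix a sequence of codes of rate $R>0$ with $P_e\to0$. Fano's inequality gives
\begin{equation}\label{eq:fano}
H(S\mid Y^n,G^n)\le \delta_n, \qquad \delta_n=1+kP_e=o(n).
\end{equation}

\section{Statement of the Main Results}\label{sec:main}

We address three questions.
\begin{enumerate}
\item How fast must the computation rate decrease with $K$ when feedback is available?
\item How much is gained by feedback, and how much of it is needed?
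\item What is the exact feedback capacity for two users?
\end{enumerate}

\subsection{Benchmarks}

The cut-set bound is $C_K^{\rm out}\le p$. At the other extreme, the receiver may decode every message. We record the standard multiple-access coding theorem in the form that we need.

\begin{lemma}\label{lem:mac}
Let $G[t]$ have any distribution on $\{0,1\}^K$, with $K\ge1$, and let transmitter $i$ hold $\lfloor n\rho_i\rfloor$ symbols. Suppose that
\begin{equation}
\sum_{i\in I}\rho_i<\Pr(G_i[t]=1\text{ for some }i\in I)
\end{equation}
for every nonempty $I\subseteq[K]$. Then there are linear encoders without feedback for which the map from the data to $Y^n$ is injective with probability tending to one.
\end{lemma}
\begin{IEEEproof}
Choose the encoding matrices independently and uniformly. Take a data vector whose nonzero blocks are exactly those in $I$. It produces independent uniform outputs in the slots where some link of $I$ is on. There are at most $q^{n\sum_{i\in I}\rho_i}$ such vectors, so the law of large numbers and a union bound finish the proof.
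\end{IEEEproof}

Since $(1-\bar p^{\,m})/m$ decreases in $m$, Lemma~\ref{lem:mac} gives the decode-all rate
\begin{equation}\label{eq:DF}
C_K^{\rm no}\ge \frac{1-\bar p^{\,K}}{K}.
\end{equation}

In the two-user binary channel of~\cite{KHN}, the states $(1,1)$, $(1,0)$ and $(0,1)$ have probabilities $1-2\varepsilon$, $\varepsilon$ and $\varepsilon$. The bounds of \cite[Proposition~2]{KHN} are
\begin{equation}\label{eq:KHN}
\frac1{1+2\varepsilon}\le C_2^{\rm glob}\le 1-\varepsilon .
\end{equation}

\subsection{Main Results}

Let $h_m=1+\frac12+\dots+\frac1m$, with $h_0=0$. Define
\begin{equation}
\alpha(p)=\ln\frac1{\bar p},\qquad
\lambda(p)=\begin{cases}
\ln 4, & p\le 2/3,\\[1mm]
\displaystyle \ln\frac1{\bar p}+\ln\Big(1+\frac{\bar p^{\,2}}{2p-1}\Big), & p\ge 2/3 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:binary}
Let $q=2$ and $0<p<1$. For every $K$,
\begin{equation}\label{eq:upper}
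C_K^{\rm out}\le \frac{\lambda(p)\,(1-\bar p^{\,K})}{h_K}.
\end{equation}
Moreover,
\begin{equation}\label{eq:asym}
\alpha(p)\le\liminf_{K\to\infty}C_K^{\rm loc}\ln K\le\limsup_{K\to\infty}C_K^{\rm out}\ln K\le\lambda(p).
\end{equation}
\end{theorem}

The order of decay is the same over every finite field.

\begin{theorem}\label{thm:field}
For every prime power $q$ and every $0<p<1$,
\begin{equation}
C_K^{\rm out}\le \frac{163}{c^2\log_2K},\qquad\text{where } c=\min\{p,\bar p\}^{(q-1)^2}.
\end{equation}
The first inequality of~\eqref{eq:asym} also holds. Hence, for fixed $q$ and $p$, each of $C_K^{\rm loc}$, $C_K^{\rm glob}$ and $C_K^{\rm out}$ is $\Theta(1/\log K)$.
\end{theorem}

To measure the gain from feedback, we also need a converse without it.

\begin{theorem}\label{thm:nofb}
For $q=2$, $p\le1/2$ and every $K$, decoding all messages is optimal without feedback:
\begin{equation}
C_K^{\rm no}=\frac{1-\bar p^{\,K}}{K}.
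\end{equation}
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thm:nofb}, one acknowledgement bit per link multiplies the capacity by $\Theta(K/\log K)$. Feeding back all other states and the channel output improves it by at most a further constant factor.
\end{remark}

For two users we allow dependent and unequal links. Let $p_{uv}=\Pr(G_1[t]=u,G_2[t]=v)$, and put
\begin{equation}
r_1=p_{10}+p_{11},\quad r_2=p_{01}+p_{11},\quad s=p_{10}+p_{01},\quad \sigma=1-p_{00}.
\end{equation}
We exclude the trivial case $\sigma=0$.

\begin{theorem}\label{thm:two}
For $K=2$, every $q$ and every joint distribution of the links,
\begin{equation}\label{eq:two}
C_2^{\rm glob}=C_2^{\rm out}=\min\Big\{r_1,\ r_2,\ \frac{\sigma^2}{\sigma+s}\Big\}.
\end{equation}
If $p_{00}=0$, then $C_2^{\rm loc}$ has the same value.
\end{theorem}

\begin{remark}
The channel of~\cite{KHN} has $\sigma=1$, $s=2\varepsilon$ and $r_1=r_2=1-\varepsilon\ge1/(1+2\varepsilon)$. So the lower bound in~\eqref{eq:KHN} is the capacity. For independent Bernoulli$(p)$ links, \eqref{eq:two} equals $p(2-p)^2/(4-3p)$.
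\end{remark}

\section{Proof of Theorem~\ref{thm:binary}: Splitting the Transmitters at Random}\label{sec:binary}

\subsection{A Two-Group Inequality}

This subsection holds for every $q$ and every link distribution. Fix a code with state and output feedback. For $J\subseteq[K]$, define
\begin{equation}
\Phi(J)=H(Y^n\mid W_{J^c},G^n).
\end{equation}
Note that $\Phi(\emptyset)=0$. Let $J$ be nonempty and write $J=A\cup B$, where $A$ and $B$ are disjoint and either may be empty. Put
\begin{equation}
a[t]=\sum_{i\in A}G_i[t]X_i[t],\qquad b[t]=\sum_{i\in B}G_i[t]X_i[t],
\end{equation}
and
\begin{equation}
\Omega=(W_{J^c},G^n),\qquad F_t=(S,W_{J^c},Y^{t-1},G^{t-1}).
\end{equation}
The states $G[t],\dots,G[n]$ are independent of $F_t$, the messages and the inputs at time $t$, taken jointly. The inputs at time $t$ of the transmitters outside $J$ are functions of $F_t$. The chain rule therefore gives
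\begin{equation}\label{eq:chain}
H(Y^n\mid S,\Omega)=\sum_{t=1}^nH\big(a[t]+b[t]\,\big|\,F_t,G[t]\big).
\end{equation}

The first lemma is the rectangle property~\cite{KN} in our setting.

\begin{lemma}\label{lem:rect}
$I(W_A;W_B\mid Y^n,b^n,\Omega)=0$.
\end{lemma}
\begin{IEEEproof}
Fix $G^n=g^n$ and $W_{J^c}$, and fix sequences $y^n$ and $z^n$. By induction on $t$, the event $\{Y^n=y^n,\ b^n=z^n\}$ occurs if and only if, for all $t$,
\begin{align*}
\sum_{i\in B}g_i[t]f_{i,t}(W_i,g^{t-1},y^{t-1})&=z[t],\\
\sum_{i\notin B}g_i[t]f_{i,t}(W_i,g^{t-1},y^{t-1})&=y[t]-z[t].
\end{align*}
The first line constrains only $W_B$, and the second only $W_A$. Independent variables remain independent when conditioned on a product event.
\end{IEEEproof}

\begin{lemma}\label{lem:split}
Let
\begin{equation}
\Delta(J,B)=\sum_{t=1}^n\Big[H\big(b[t]\,\big|\,F_t,G[t]\big)-H\big(a[t]+b[t]\,\big|\,F_t,G[t]\big)\Big].
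\end{equation}
Then
\begin{equation}\label{eq:split}
2\Phi(J)-\Phi(A)-\Phi(B)\ge k-2\delta_n-\Delta(J,B).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Given $\Omega$, the variables $W_A$ and $W_B$ are independent and together determine $Y^n$. Hence
\begin{align}
I(W_A;W_B\mid Y^n,\Omega)&=I(W_A;Y^n\mid W_B,\Omega)-I(W_A;Y^n\mid\Omega)\nonumber\\
&=\Phi(A)+\Phi(B)-\Phi(J).\label{eq:dep}
\end{align}
On the other hand,
\begin{align*}
I(W_A;W_B\mid Y^n,\Omega)
&\overset{(a)}{\le} H(b^n\mid Y^n,\Omega)\\
&\overset{(b)}{\le} \delta_n+H(b^n\mid S,Y^n,\Omega)\\
&\overset{(c)}{\le} \delta_n+\sum_{t=1}^n H(b[t]\mid F_t,G[t])\\
&\overset{(d)}{=} \delta_n+\Delta(J,B)+H(Y^n\mid S,\Omega)\\
&\overset{(e)}{\le} 2\delta_n+\Delta(J,B)+\Phi(J)-k .
\end{align*}
Step $(a)$ is Lemma~\ref{lem:rect}, $(b)$ is~\eqref{eq:fano}, $(c)$ uses the chain rule and drops conditioning, and $(d)$ is~\eqref{eq:chain}. For $(e)$, $S$ is uniform given $\Omega$ because $J$ is nonempty, so $I(S;Y^n\mid\Omega)\ge k-\delta_n$. Comparing with~\eqref{eq:dep} proves the lemma.
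\end{IEEEproof}

The left side of~\eqref{eq:split} equals $I(W_A;Y^n\mid\Omega)+I(W_B;Y^n\mid\Omega)$. It is the information that the receiver obtains about the two groups separately. It remains to control $\Delta(J,B)$.

\subsection{Thinning the Links}

Turning links off can increase the entropy of the output, since it can undo a cancellation. Over the binary field this cannot happen on average, provided that the remaining links are sparse enough. We write $v\cdot x=\sum_iv_ix_i$.

\begin{lemma}\label{lem:thin}
Let $X\in\F_2^m$ and a discrete variable $F$ have any joint distribution. Let $V$ have i.i.d.\ Bernoulli$(p)$ entries. Let $V'$ have independent Bernoulli$(\theta_i)$ entries, where $0\le\theta_i\le\min\{p,\bar p\}$. If each of $V$ and $V'$ is independent of $(X,F)$, then
\begin{equation}
H(V'\cdot X\mid F,V')\le H(V\cdot X\mid F,V).
\end{equation}
\end{lemma}
\begin{IEEEproof}
It suffices to argue for each value of $F$, so we omit $F$. For fixed $v$, let $\pi(v)=\E(-1)^{v\cdot X}$. The Taylor series of the binary entropy function gives
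\begin{equation}\label{eq:series}
H(v\cdot X)=1-\frac1{\ln2}\sum_{\ell\ge1}\frac{\pi(v)^{2\ell}}{2\ell(2\ell-1)} ,
\end{equation}
which is valid for $|\pi(v)|\le1$. Let $Z$ be the sum of $2\ell$ independent copies of $X$. Then $\pi(v)^{2\ell}=\E(-1)^{v\cdot Z}$. Averaging over the links and using $|1-2p|\le1-2\theta_i$, we get
\begin{equation*}
\E\,\pi(V)^{2\ell}=\E\prod_{i:Z_i=1}(1-2p)\le\E\prod_{i:Z_i=1}(1-2\theta_i)=\E\,\pi(V')^{2\ell}.
\end{equation*}
Now substitute in~\eqref{eq:series}.
\end{IEEEproof}

\subsection{Converse}

Let $q=2$ and $\beta=\min\{1/2,\ \bar p/p\}$. Then
\begin{equation}
p\beta\le\min\{p,\bar p\},\qquad \lambda(p)=\ln\frac1\beta+\ln\frac1{1-\beta}.
\end{equation}
Fix $J$ with $|J|=m\ge1$. Put each member of $J$ in $B$ with probability $\beta$, independently of each other and of everything else. The set $B$ is a device of the proof: neither $F_t$ nor the inputs depend on it.

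For each $t$, the variables $V_i'=G_i[t]\,\mathbf 1\{i\in B\}$, $i\in J$, are i.i.d.\ Bernoulli$(p\beta)$ and independent of $(X_J[t],F_t)$. Also $b[t]=V'\cdot X_J[t]$. By Lemma~\ref{lem:thin}, every term of $\Delta(J,B)$ has nonpositive mean over $B$. Put $k'=k-2\delta_n$, which is positive for large $n$. Averaging~\eqref{eq:split} gives
\begin{equation}\label{eq:rec}
2\Phi(J)\ge k'+\E\,\Phi(B)+\E\,\Phi(J\setminus B).
\end{equation}

We solve this recursion by comparison with harmonic numbers. From $h_m=\int_0^1\frac{1-x^m}{1-x}\,dx$ and the substitution $u=1-\beta+\beta x$,
\begin{equation*}
\E\,h_{|B|}=\int_0^1\frac{1-(1-\beta+\beta x)^m}{1-x}\,dx=\int_{1-\beta}^1\frac{1-u^m}{1-u}\,du\ge h_m-\ln\frac1\beta .
\end{equation*}
The same holds for $J\setminus B$ with $1-\beta$ in place of $\beta$. Therefore
\begin{equation}\label{eq:harm}
2h_m\le\lambda(p)+\E\,h_{|B|}+\E\,h_{|J\setminus B|}.
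\end{equation}

Let $D(J)=\Phi(J)-k'h_{|J|}/\lambda(p)$. Then $D(\emptyset)=0$, and \eqref{eq:rec} and~\eqref{eq:harm} give
\begin{equation*}
2D(J)\ge\E\,D(B)+\E\,D(J\setminus B).
\end{equation*}
On the right, $D(J)$ has total weight $\beta^m+(1-\beta)^m\le1$. All other terms involve proper subsets of $J$. Induction on $|J|$ shows that $D(J)\ge0$ for all $J$.

The output is zero whenever all links are off, so
\begin{equation*}
\frac{(k-2\delta_n)\,h_K}{\lambda(p)}\le\Phi([K])=H(Y^n\mid G^n)\le n(1-\bar p^{\,K}).
\end{equation*}
Dividing by $n$ and letting $n\to\infty$ proves~\eqref{eq:upper}. The last inequality of~\eqref{eq:asym} follows.

\subsection{Transmission Strategy}\label{sec:arq}

The following ARQ scheme works for every $q$ and uses only local feedback. All transmitters encode their messages with the same linear code, and each code symbol is given a frame of $r$ slots. Within a frame, a transmitter repeats its symbol until its own link has been on once. It then sends zeros.

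With probability $(1-\bar p^{\,r})^K$, every link is on at least once in the frame. The $r$ outputs then add up to the sum of the $K$ code symbols, which is the corresponding symbol of the codeword for $S$. The receiver knows when this happens and treats the other frames as erasures. Frames are independent, so Lemma~\ref{lem:mac} with one user gives
\begin{equation}
C_K^{\rm loc}\ge\frac{(1-\bar p^{\,r})^K}{r}.
\end{equation}
For $K\ge3$, take $r=\lceil(\ln K+\ln\ln K)/\alpha(p)\rceil$. The numerator is then at least $1-1/\ln K$. This proves the first inequality of~\eqref{eq:asym} and completes the proof of Theorem~\ref{thm:binary}.

\section{Proof of Theorem~\ref{thm:field}: Larger Fields}\label{sec:field}

Achievability was shown in Section~\ref{sec:arq}. For the converse, the expansion~\eqref{eq:series} is no longer available. We instead bound $\Delta(J,B)$ by a multiple of the information that the receiver obtains about $W_A$. The next lemma is proved in the Appendix. Its constant does not depend on $m$.

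\begin{lemma}\label{lem:shift}
Let $X\in\F_q^m$ and $b\in\F_q$ have any joint distribution. Let $V\in\{0,1\}^m$ have i.i.d.\ Bernoulli$(p)$ entries and be independent of $(X,b)$. With $c$ as in Theorem~\ref{thm:field} and $\kappa=162/c^2$,
\begin{equation}
I(X;b)\le\kappa\,I(X;\,b+V\cdot X\mid V).
\end{equation}
\end{lemma}

Given $(X_A[t],F_t,G[t])$, the variables $b[t]$ and $a[t]+b[t]$ have the same entropy. So the $t$-th term of $\Delta(J,B)$ equals
\begin{equation*}
I\big(X_A[t];b[t]\,\big|\,F_t,G[t]\big)-I\big(X_A[t];a[t]+b[t]\,\big|\,F_t,G[t]\big).
\end{equation*}
Condition on $F_t$ and on the time-$t$ states outside $A$, and apply Lemma~\ref{lem:shift} with $V=G_A[t]$. We obtain
\begin{align*}
\Delta(J,B)&\le(\kappa-1)\sum_{t=1}^nI\big(X_A[t];a[t]+b[t]\,\big|\,F_t,G[t]\big)\\
&\overset{(a)}{\le}(\kappa-1)\sum_{t=1}^nI\big(W_A;Y[t]\,\big|\,F_t,G[t]\big)\\
&=(\kappa-1)\,I(W_A;Y^n\mid S,\Omega)\\
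&\overset{(b)}{\le}(\kappa-1)\big(\Phi(J)-\Phi(B)+\delta_n\big).
\end{align*}
In $(a)$, $X_A[t]$ is a function of $(W_A,F_t)$, and $Y[t]-a[t]-b[t]$ is a function of $(F_t,G[t])$. In $(b)$ we used
\begin{equation*}
I(W_A;Y^n\mid S,\Omega)\le I(W_A;Y^n,S\mid\Omega)\le I(W_A;Y^n\mid\Omega)+\delta_n .
\end{equation*}
Lemma~\ref{lem:split} now gives
\begin{equation*}
(\kappa+1)\Phi(J)-\Phi(A)-\kappa\Phi(B)\ge k-(\kappa+1)\delta_n .
\end{equation*}
Hence
\begin{equation}\label{eq:halve}
\Phi(J)\ge\min\{\Phi(A),\Phi(B)\}+\frac{k}{\kappa+1}-\delta_n .
\end{equation}

Taking $B=\emptyset$ shows that $\Phi(J)\ge k/(\kappa+1)-\delta_n$ for every nonempty $J$. Splitting into halves and using induction, we get
\begin{equation*}
\Phi(J)\ge(\ell+1)\Big(\frac{k}{\kappa+1}-\delta_n\Big)\qquad\text{whenever }|J|\ge2^\ell .
\end{equation*}
Take $J=[K]$ and $\ell=\lfloor\log_2K\rfloor$. Since $\Phi([K])\le n$, we conclude that $R\le(\kappa+1)/\log_2K$. Finally $\kappa+1\le163/c^2$, which proves Theorem~\ref{thm:field}.

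\section{Proof of Theorem~\ref{thm:nofb}: Removing One Transmitter}\label{sec:nofb}

Achievability is~\eqref{eq:DF}. For the converse, we use the fact that without feedback Lemma~\ref{lem:thin} may be conditioned on future outputs as well as past ones.

Fix a transmitter $i$ and let $U[t]=Y[t]-G_i[t]X_i[t]$. Interpolate between $T_0=U^n$ and $T_n=Y^n$ by
\begin{equation*}
T_t=(Y[1],\dots,Y[t],U[t+1],\dots,U[n]).
\end{equation*}
For fixed $t$, let $F$ consist of $S$, the $n-1$ entries of $T_t$ other than the $t$-th, and the states at all times other than $t$. As there is no feedback, $G[t]$ is independent of $F$ and the inputs, taken jointly. By the chain rule,
\begin{equation*}
H(T_t\mid S,G^n)-H(T_{t-1}\mid S,G^n)=H(Y[t]\mid F,G[t])-H(U[t]\mid F,G[t]).
\end{equation*}
The right side is nonnegative by Lemma~\ref{lem:thin}, with $\theta_i=0$ and $\theta_j=p$ for $j\ne i$. This is where we use $p\le1/2$. Summing over $t$,
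\begin{equation*}
H(Y^n\mid S,G^n)\ge H(U^n\mid S,G^n)=H(U^n\mid G^n)=H(Y^n\mid W_i,G^n).
\end{equation*}
The two equalities hold because each of $S$ and $W_i$ is independent of $\big((W_j)_{j\ne i},G^n\big)$. It follows that
\begin{equation*}
I(W_i;Y^n\mid G^n)\ge I(S;Y^n\mid G^n)\ge k-\delta_n
\end{equation*}
for every $i$. The messages are independent, so
\begin{equation*}
K(k-\delta_n)\le\sum_{i=1}^KI(W_i;Y^n\mid G^n)\le I(W_{[K]};Y^n\mid G^n)\le n(1-\bar p^{\,K}).
\end{equation*}
This proves Theorem~\ref{thm:nofb}.

\section{Proof of Theorem~\ref{thm:two}: Two Users}\label{sec:two}

\subsection{Converse}

Consider a code with state and output feedback. Given $(W_2,Y^{t-1},G^n)$, the output $Y[t]$ is known whenever $G_1[t]=0$. So $k-\delta_n\le H(Y^n\mid W_2,G^n)\le nr_1$, and $R\le r_1$. In the same way, $R\le r_2$.

For the third bound, use the notation of Section~\ref{sec:binary} with $A=\{1\}$ and $B=\{2\}$. Define
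\begin{equation*}
N=H(Y^n\mid S,G^n),\qquad d_t=H\big(X_2[t]\,\big|\,X_1[t]+X_2[t],F_t\big).
\end{equation*}
Given their sum, the two inputs determine each other. Hence $d_t\le H(X_i[t]\mid F_t)$ for both $i=1$ and $i=2$. Keeping only the states $(1,0)$ and $(0,1)$ in~\eqref{eq:chain}, we get
\begin{equation}\label{eq:N1}
N\ge\sum_{t=1}^n\big[p_{10}H(X_1[t]\mid F_t)+p_{01}H(X_2[t]\mid F_t)\big]\ge s\sum_{t=1}^nd_t .
\end{equation}

By Lemma~\ref{lem:rect} and~\eqref{eq:fano},
\begin{equation*}
H(W_1\mid Y^n,b^n,G^n)=H(W_1\mid W_2,Y^n,b^n,G^n)=H(S\mid W_2,Y^n,b^n,G^n)\le\delta_n .
\end{equation*}
Since $W_1$ is independent of $(S,G^n)$, this gives
\begin{align}
k-\delta_n&\le I(W_1;Y^n,b^n\mid S,G^n)\nonumber\\
&\le N+\sum_{t=1}^nH\big(b[t]\,\big|\,Y[t],F_t,G[t]\big)
=N+p_{11}\sum_{t=1}^nd_t .\label{eq:N2}
\end{align}
The last step holds because $Y[t]$ determines $b[t]$ in every state except $(1,1)$.

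Multiply~\eqref{eq:N2} by $s$ and use~\eqref{eq:N1}. As $s+p_{11}=\sigma$, we obtain $s(k-\delta_n)\le\sigma N$. Therefore
\begin{equation*}
n\sigma\ge H(Y^n\mid G^n)=I(S;Y^n\mid G^n)+N\ge(k-\delta_n)\Big(1+\frac s\sigma\Big),
\end{equation*}
and $R\le\sigma^2/(\sigma+s)$.

\subsection{Transmission Strategy}

We adapt the two-phase scheme of~\cite{KHN} to a general link distribution. Let $R>0$ be smaller than the right side of~\eqref{eq:two}, and let $\eta>0$ be small.

\emph{Phase 1} lasts $\lceil n(R/\sigma+\eta)\rceil$ slots. Both transmitters send their current message symbol uncoded. Both move to the next symbol unless the state was $(0,0)$. In state $(1,1)$, the receiver obtains the required sum. If exactly one link was on, the other transmitter adds its symbol to a queue.

With probability tending to one, all $k$ symbols are processed, and the queues of transmitters $1$ and $2$ hold at most $n(p_{01}R/\sigma+\eta)$ and $n(p_{10}R/\sigma+\eta)$ symbols. They are padded with zeros to these lengths, rounded down. The receiver knows from the states which symbols they contain.

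\emph{Phase 2} delivers both queues in the remaining slots, using Lemma~\ref{lem:mac}. This is possible for small $\eta$ if
\begin{equation*}
\frac{p_{01}R}{\sigma}<\Big(1-\frac R\sigma\Big)r_1,\qquad
\frac{p_{10}R}{\sigma}<\Big(1-\frac R\sigma\Big)r_2,\qquad
\frac{sR}{\sigma}<\Big(1-\frac R\sigma\Big)\sigma .
\end{equation*}
Since $p_{01}+r_1=p_{10}+r_2=\sigma$, these conditions say exactly that $R<r_1$, $R<r_2$ and $R<\sigma^2/(\sigma+s)$. The receiver can then form every symbol of $S$.

If $p_{00}=0$, the transmitters advance in every slot, and each one queues the symbols for which its own link was off. Local feedback is then enough. This completes the proof of Theorem~\ref{thm:two}.

\section{Discussion}\label{sec:disc}

\subsection{The Leading Constant}

Theorems~\ref{thm:binary} and~\ref{thm:field} determine the order of the feedback capacity, but not its leading constant. For $q=2$, the two constants in~\eqref{eq:asym} compare as follows.
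\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $1/2$ & $2/3$ & $0.8$ & $0.9$\\ \hline
$\alpha(p)$ & $0.693$ & $1.099$ & $1.609$ & $2.303$\\
$\lambda(p)$ & $1.386$ & $1.386$ & $1.674$ & $2.315$\\ \hline
\end{tabular}
\end{center}
Their difference is $O(\bar p^{\,2})$ as $p\to1$. In a large network with reliable links, no use of global state or output feedback can therefore improve much on ARQ with local acknowledgements. As $p\to0$, however, the ratio $\lambda(p)/\alpha(p)$ is unbounded. The constant in Theorem~\ref{thm:field} also grows quickly with $q$, and we have not tried to optimize it.

\subsection{Reliable Links without Feedback}

Some restriction on $p$ is necessary in Theorem~\ref{thm:nofb}. For large $K$, the grouping scheme of~\cite{WHL} beats the decode-all rate when the erasure probability is below about $0.3078$. Our proof stops at $p=1/2$, and we do not determine $C_K^{\rm no}$ beyond that point.

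\section{Conclusion and Future Directions}\label{sec:conc}

We proved that the feedback capacity for computing a sum over the $K$-user erasure multiple-access channel is $\Theta(1/\log K)$, and that local acknowledgements attain this order. We also found the exact two-user feedback capacity, and the exact binary capacity without feedback for $p\le1/2$.

Three questions remain. The first is the limit of $C_K^{\rm glob}\ln K$, especially for small $p$. The second is whether Theorem~\ref{thm:field} holds with a constant independent of $q$, which matters for long packets. The third is whether $C_K^{\rm no}=\Theta(1/K)$ for every $p<1$.

\appendices
\section{Proof of Lemma~\ref{lem:shift}}

The claim does not depend on the base of the logarithm, so we use natural logarithms.

\emph{Step 1: a collision bound.} For every $z\in\F_q^m$,
\begin{equation}\label{eq:coll}
\Pr(V\cdot z=0)\ge c .
\end{equation}
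To see this, let $\chi\le q$ be the characteristic of $\F_q$ and let $\gamma=\min\{p,\bar p\}$. For each nonzero $e\in\F_q$, let $N_e$ count the indices $i$ with $z_i=e$ and $V_i=1$.

If fewer than $\chi$ indices have $z_i=e$, then $N_e=0$ with probability at least $\gamma^{\chi-1}$. Otherwise, reserve $\chi-1$ of these indices. Whatever the other links do, some setting of the reserved links makes $N_e$ a multiple of $\chi$. In both cases, $\chi$ divides $N_e$ with probability at least $\gamma^{\chi-1}$. These $q-1$ events are independent, and together they imply $V\cdot z=0$. This proves~\eqref{eq:coll}.

\emph{Step 2: a scalar inequality.} For $u,w\ge0$, let $\psi(u,w)=u\ln(u/w)-u+w$, with $\psi(0,w)=w$ and $\psi(u,0)=\infty$ for $u>0$. The inequality $\ln x\ge1-1/x$ at $x=\sqrt{u/w}$ gives
\begin{equation}\label{eq:hell}
\psi(u,w)\ge(\sqrt u-\sqrt w)^2 .
\end{equation}
We claim that, for every $\eta>0$,
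\begin{equation}\label{eq:three}
\psi(u,\eta)\le2\psi(u,w)+8\Big(1+\frac u\eta\Big)(\sqrt\eta-\sqrt w)^2 .
\end{equation}
The case $w=0$ is immediate. By homogeneity we may take $\eta=1$ and $w=r^2$ with $r>0$. Using $\ln r\le r-1$, then $2xy\le x^2/2+2y^2$, and then~\eqref{eq:hell}, we get
\begin{align*}
\psi(u,1)-\psi(u,w)&=2u\ln r+1-r^2\\
&\le2(u-1)(r-1)\\
&\le\tfrac12(\sqrt u-1)^2+2(\sqrt u+1)^2(r-1)^2\\
&\le\tfrac12\psi(u,1)+4(1+u)(r-1)^2 .
\end{align*}
Rearranging gives~\eqref{eq:three}.

\emph{Step 3: a Hellinger bound.} For $x$ in the support of $X$, define the following distributions on $\F_q$:
\begin{equation*}
P(y)=\Pr(b=y),\qquad P_x(y)=\Pr(b=y\mid X=x),\qquad Q_{v,x}(y)=\Pr(b+v\cdot X=y+v\cdot x).
\end{equation*}
Write $I_*=I(X;b+V\cdot X\mid V)$. Then
\begin{equation*}
I(X;b)=\E\sum_y\psi\big(P_X(y),P(y)\big),\qquad I_*=\E\sum_y\psi\big(P_X(y),Q_{V,X}(y)\big).
\end{equation*}
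For distributions $\mu$ and $\nu$, let $d(\mu,\nu)=\sum_y(\sqrt{\mu(y)}-\sqrt{\nu(y)})^2$. This is a squared Euclidean distance between square roots, and it is convex in $\nu$. By~\eqref{eq:hell}, $\E\,d(P_X,Q_{V,X})\le I_*$.

Let $X'$ be a copy of $X$ independent of $(X,V)$, and let $\mathcal E$ be the event $V\cdot X=V\cdot X'$. By~\eqref{eq:coll}, $\Pr(\mathcal E\mid X,X')\ge c$. On $\mathcal E$ we have $Q_{V,X}=Q_{V,X'}$, so
\begin{equation*}
d(P_X,P_{X'})\le2d(P_X,Q_{V,X})+2d(P_{X'},Q_{V,X'}).
\end{equation*}
Multiplying by the indicator of $\mathcal E$ and taking expectations gives $\E\,d(P_X,P_{X'})\le4I_*/c$. By convexity, $\E\,d(P_X,P)\le4I_*/c$ as well. Therefore
\begin{equation}\label{eq:PQ}
\E\,d(P,Q_{V,X'})\le2\E\,d(P,P_{X'})+2\E\,d(P_{X'},Q_{V,X'})\le\frac{10I_*}{c}.
\end{equation}

\emph{Step 4: conclusion.} Values $y$ with $P(y)=0$ contribute nothing to $I(X;b)$. For every other $y$, apply~\eqref{eq:three} on the event $\mathcal E$, with
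\begin{equation*}
u=P_X(y),\qquad \eta=P(y),\qquad w=Q_{V,X}(y)=Q_{V,X'}(y).
\end{equation*}
Sum over these $y$ and take expectations. On the left, use $\Pr(\mathcal E\mid X,X')\ge c$. On the right, all terms are nonnegative, so we may drop the indicator of $\mathcal E$. This gives
\begin{equation*}
c\,I(X;b)\le2I_*+8\sum_{y:P(y)>0}\E\Big[\Big(1+\frac{P_X(y)}{P(y)}\Big)\Big(\sqrt{P(y)}-\sqrt{Q_{V,X'}(y)}\Big)^2\Big].
\end{equation*}
The first factor inside the expectation has mean $2$ and is independent of $(V,X')$. By~\eqref{eq:PQ},
\begin{equation*}
c\,I(X;b)\le2I_*+\frac{160I_*}{c}\le\frac{162I_*}{c}.
\end{equation*}
This proves Lemma~\ref{lem:shift}.

\end{document}
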